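# The square and hexagonal eight-vertex paper tori, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof of Lander's theorem that the square and hexagonal flat tori are realized by eight-vertex paper tori. Embeddedness is proved by pulling vertices out of the plane in turn. Flatness and the modulus are obtained together by matching edge lengths, and the required rank condition is proved by eliminating at most two edges at a time.

## 1. Introduction

A *paper torus* is an embedding of a triangulated flat torus $\mathbb R^2/\Lambda$ in $\mathbb R^3$ that is an affine isometry on each face.

**Theorem 1** (Lander [L]). *The square torus and the hexagonal torus are each realized by an 8-vertex paper torus.*

**Previous work.** Burago and Zalgaller [BZ] realized every flat torus as a paper torus. Schwartz [S] proved that the least possible number of vertices is eight. Doyle and Schwartz [DS] realized almost every flat torus with eight vertices, but not the square or the hexagonal one. Lander [L] proved Theorem 1, and Doyle, Lander, Schwartz and Trettel [DLST] then realized every flat torus with eight vertices.

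Both existing proofs of Theorem 1 fold the torus into a plane, lift the vertices to obtain an embedding, and correct the metric by the implicit function theorem. Both verify the two main steps by computer.

* For embeddedness, [L] tests 120 pairs of faces for each torus. In [DLST], 70 tetrahedron volumes and 138 edge–face pairs are tested for each of two families.
* For the correction, both compute a Jacobian of the cone angles and the modulus. In the hexagonal case of [L], its determinant has 89-digit numerators.

**What is new.** We keep this outline and replace both computations by short arguments.

* Embeddedness follows from a pulling lemma and the convexity of a hexagon (§3). No height or volume is computed.
* We treat the triangulation of the *fixed* flat torus as an additional unknown and match edge lengths. Cone angles, the developing map and the modulus then drop out of the proof. The resulting equations are quadratic, and their independence needs no determinant (§4).

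The remaining arithmetic uses two-digit integer coordinates and is printed in §2. The proof of Theorem 1 is complete in §5 and uses no result from the papers above. Section 6 shows that the same arguments give Lander's submersion theorem and the theorem of [DLST].

**Credit.** The outline is due to [DS] and [L]. The vertical rescaling in §5 is from [L]. So is our triangulation, which is used there for the hexagonal torus and here for both. Our two folded tori are members, chosen for their small coordinates, of a family found in [DLST]. The numerical heights in that paper suggested our pulling order. Widely separated heights are a familiar device from lexicographic triangulations of polytopes, and §4 is an equilibrium-stress argument of the kind used in rigidity theory.

## 2. Two folded tori

Let $K$ be the simplicial complex on the vertices $0,\dots,7$ with oriented faces

$$012,\ 031,\ 024,\ 043,\ 152,\ 136,\ 145,\ 174,\ 167,\ 264,\ 257,\ 276,\ 347,\ 356,\ 375,\ 465.$$

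It is a closed oriented surface with 24 edges. The links of the vertices $0,\dots,7$ are the cycles

$$1243,\quad 2036745,\quad 015764,\quad 104756,\quad 0265173,\quad 214637,\quad 135427,\quad 162534.$$

Eight points $p_i=(X_i,Y_i)$ define a map $p:K\to\mathbb R^2$, affine on faces, with edge vectors $p_{ij}=p_j-p_i$.

Given a basis $e,f$ of a lattice $\Lambda$, define shifts $s_{ij}=-s_{ji}$ by

$$s_{40}=s_{42}=s_{43}=s_{73}=f,\qquad s_{62}=s_{72}=s_{75}=e,\qquad s_{46}=s_{56}=s_{53}=f-e,$$

and $s_{ij}=0$ on the other fourteen edges. The shifts sum to zero around each face. So eight points $w_i\in\mathbb R^2$ define a map $w:K\to\mathbb R^2/\Lambda$, affine on faces, that sends $i$ to $w_i$ and has edge vectors

$$w_{ij}=w_j-w_i+s_{ij}.$$

In the square case, take $e=(48,0)$ and $f=(0,48)$.

In the hexagonal case, let $(X,Y)$ denote the Euclidean point $(\sqrt3X,Y)$, so that $|(X,Y)|^2=3X^2+Y^2$. Take $e=(48,0)$ and $f=(24,72)$. Then $|e|=|f|=|f-e|$, so $\Lambda$ is hexagonal.

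In both cases put $w_i=p_i$ for $i\ne3,6$, and use the following points.

| | square | hexagonal |
|---|---|---|
| $p_0$ | (0, 0) | (0, 0) |
| $p_1$ | (1, 3) | (8, 10) |
| $p_2$ | (−23, 0) | (−16, 16) |
| $p_3$ | (−20, 0) | (−14, 19) |
| $p_4$ | (−8, 24) | (6, 42) |
| $p_5$ | (−23, 19) | (−16, 31) |
| $p_6$ | (−15, −5) | (2, 1) |
| $p_7$ | (1, 15) | (8, 31) |
| $w_3$ | (16, −12) | (6, −29) |
| $w_6$ | (17, −5) | (14, 1) |

**Lemma 2.** *In both cases:*

(a) *$|w_{ij}|=|p_{ij}|$ for every edge $ij$.*

(b) *The map $w:K\to\mathbb R^2/\Lambda$ is a homeomorphism, and it remains one when the points $w_i$ are moved slightly.*

*Proof.* (a) On the nine edges of the *fan* formed by the faces $012,152,145,174$, we have $w_{ij}=p_{ij}$.

Reflection in the line $X=X_1$ fixes $p_1$ and $p_7$, and takes $p_2,p_5,p_6$ to $w_2+e,\ w_5+e,\ w_6$. So $w_{ij}$ is the mirror image of $p_{ij}$ on the five *mirror edges* $16,76,62,72,75$.

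The other ten edges are listed below, with the common squared length of the two vectors.

| $ij$ | square: $p_{ij}$, $w_{ij}$ | length² | hexagonal: $p_{ij}$, $w_{ij}$ | length² |
|---|---|---|---|---|
| 03 | (−20, 0), (16, −12) | 400 | (−14, 19), (6, −29) | 949 |
| 13 | (−21, −3), (15, −15) | 450 | (−22, 9), (−2, −39) | 1533 |
| 40 | (8, −24), (8, 24) | 640 | (−6, −42), (18, 30) | 1872 |
| 42 | (−15, −24), (−15, 24) | 801 | (−22, −26), (2, 46) | 2128 |
| 43 | (−12, −24), (24, 12) | 720 | (−20, −23), (24, 1) | 1729 |
| 73 | (−21, −15), (15, 21) | 666 | (−22, −12), (22, 12) | 1596 |
| 46 | (−7, −29), (−23, 19) | 890 | (−4, −41), (−16, 31) | 1729 |
| 56 | (8, −24), (−8, 24) | 640 | (18, −30), (6, 42) | 1872 |
| 53 | (3, −19), (−9, 17) | 370 | (2, −12), (−2, 12) | 156 |
| 63 | (−5, 5), (−1, −7) | 50 | (−16, 18), (−8, −30) | 1092 |

(b) In the coordinates $(X,Y)$, the determinants $\det(w_{ij},w_{ik})$ of the faces $ijk$, in the order listed above, are:

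* square: 69, 60, 552, 480, 456, 120, 360, 108, 192, 267, 456, 240, 324, 80, 444, 400;
* hexagonal: 288, 292, 768, 702, 360, 252, 726, 42, 126, 798, 360, 630, 266, 156, 288, 858.

All are positive, so $w$ is a branched covering. Their sums are $4608$ and $6912$, which equal $2\det(e,f)$ in each case. Hence $w$ has degree one and is a homeomorphism. Positivity and the degree persist under small changes of the $w_i$. ∎

For embeddedness we need only the following features of $p$. They are visible on plotting the points.

> **(H)** In the hexagonal case, $p_0,p_6,p_1,p_4,p_5,p_2$ form a strictly convex hexagon in counterclockwise order. The point $p_3$ is interior to both triangles $p_2p_5p_6$ and $p_2p_5p_4$.
>
> **(S)** In the square case, $p_6,p_0,p_1,p_4,p_5,p_2$ form a strictly convex hexagon in counterclockwise order. The point $p_3$ is interior to the triangle $p_2p_5p_6$, and
> $$X_2=X_5<X_3<X_6<X_4<X_0<X_1.$$

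Explicitly, the sides of the hexagon in (H) are $(2,1)$, $(6,9)$, $(-2,32)$, $(-22,-11)$, $(0,-15)$, $(16,-16)$. The line $X=X_3$ meets the segments $26,24,56,54$ at $Y=14\frac13,\ 18\frac4{11},\ 27\frac23,\ 32$, and $Y_3=19$.

The sides in (S) are $(15,5)$, $(1,3)$, $(-9,21)$, $(-15,-5)$, $(0,-19)$, $(8,-5)$. The line $X=X_3$ meets $26$ and $56$ at $Y=-\frac{15}8$ and $Y=10$, and $Y_3=0$.

## 3. An embedded lift

**Proposition 3.** *If $p$ satisfies (H) or (S), there are heights $z_0,\dots,z_7$ such that the map $(p,z):K\to\mathbb R^3$, affine on faces, is an embedding.*

We use a standard observation. *A map that is affine on simplices is injective if and only if disjoint simplices have disjoint images.* Indeed, suppose two distinct points have the same image. Subtract from their barycentric coordinate vectors the coordinatewise minimum of the two, and rescale. This gives points of disjoint simplices with the same image. In particular, being an embedding is an open condition on the vertex positions.

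### Pulling

Call $p(x)$ the *shadow* of $x\in K$. For disjoint simplices, write $\sigma\prec\sigma'$ if $z(x)<z(x')$ whenever $x\in\sigma$ and $x'\in\sigma'$ have the same shadow. Such simplices have disjoint images.

**Lemma 4.** *Fix heights on a set $U$ of vertices, and give some new vertices the common height $-M$. Let $\sigma$ be a simplex on the old and new vertices, and let $\rho$ be its face spanned by the vertices in $U$. Let $\sigma'$ be a simplex on $U$ disjoint from $\sigma$. If $\rho$ is empty or $\rho\prec\sigma'$, then $\sigma\prec\sigma'$ for all large $M$.*

*Proof.* Otherwise, along a sequence $M\to\infty$, there are points $x_M\in\sigma$ and $x'_M\in\sigma'$ with the same shadow and $z(x_M)\ge z(x'_M)$. Heights on $\sigma'$ are bounded, so the barycentric weight of the new vertices in $x_M$ tends to zero. A subsequence converges to points $x\in\rho$ and $x'\in\sigma'$ with the same shadow and $z(x)\ge z(x')$. This is a contradiction. ∎

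We assign heights in stages. At each stage, consider the subcomplex spanned by the vertices placed so far. Call one of its simplices $\sigma$

* *low* if $\sigma\prec\sigma'$ for every simplex $\sigma'$ of the subcomplex disjoint from $\sigma$;
* *high* if $\sigma'\prec\sigma$ for every such $\sigma'$;
* *clear* if its shadow misses the shadow of every such $\sigma'$.

A clear simplex is both low and high. Lemma 4 immediately gives the following rule.

> **Pulling rule.** Suppose the current subcomplex is embedded, and all vertices and edges of the link of a new vertex $v$ that lie in it are low. *Pull $v$ down*, that is, give it a sufficiently negative height. Then the enlarged subcomplex is embedded, every simplex containing $v$ is low, and every simplex that was high stays high.

The rule also holds with up and down, and high and low, exchanged.

### Proof of Proposition 3

We will embed the subcomplex on $0,\dots,6$ so that all vertices and edges of the cycle $162534$ are high. This cycle is the link of $7$, so pulling $7$ up then finishes the proof.

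Until $7$ is placed, the vertices of the convex hexagon and the edges along its boundary are always clear. This covers every vertex except $3$. It also covers the edges $25$ and $41$, and one of $16$ and $62$. So we need only make the other of these two edges high, together with $3$, $34$ and $35$.

Below, "link" means the part of the link already placed.

**Case (H).** The line $24$ strictly separates $3,5$ from $0,1,6$. The line $56$ strictly separates $0,3$ from $4$.

Put $0,2,6$ at height zero. The edges $02$ and $26$ are clear, so $26$ is high from now on.

1. *Pull $4$ down.* Its link is the path $0,2,6$, which is clear.
2. *Pull $3$ down.* Its link consists of the vertex $6$ and the edge $04$, which is low by step 1. Afterwards $3$ and $34$ are clear, by the separation along the line $24$. So they are high from now on.
3. *Pull $5$ down.* Its link consists of the vertex $2$ and the path $3,6,4$. Here $3$ and $36$ are low by step 2. The edge $64$ is clear because $0,2,3$ lie strictly on one side of it.
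4. *Pull $1$ down.* Its link is the path $6,3,0,2,5,4$. The edges $02,25,54$ are sides of the hexagon. The simplices $3,30,36$ were low after step 2, and we check that they still are. The simplices added in step 3 that avoid the vertex $3$ are $5,25,45,56,456$. The first three are clear. The last two are not disjoint from $36$, and their shadows miss that of $30$ by the separation along the line $56$.

Finally, $35$ is clear by the separation along the line $24$. This completes case (H).

**Case (S).** Call the directions of increasing $X$ and $Y$ east and north.

Put $0,1,6$ at height zero. The edges $01$ and $16$ are clear, so $16$ is high from now on.

1. *Pull $3$ down.* Its link is the path $0,1,6$, which is clear.
2. *Pull $4$ down.* Its link consists of the vertices $1,6$ and the edge $03$. Both $3$ and $03$ are low by step 1. Afterwards $3$ and $36$ are clear, by the order of the $X_i$. The edge $34$ is clear because the line $16$ strictly separates $3,4$ from $0$.
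3. *Give $2$ and $5$ the same height $-M$, with $M$ large.*

Step 3 needs an argument. The links of $2$ and $5$ in the previous subcomplex are the paths

$$\alpha=(6,4,0,1),\qquad \beta=(3,6,4,1).$$

Each of their vertices and edges is low, because it either contains $4$ or is clear. By Lemma 4, every new simplex is $\prec$ every old simplex disjoint from it. In particular, $3$, $34$ and $16$ stay high.

It remains to separate disjoint simplices $\sigma\ni2$ and $\sigma'\ni5$. Divide all heights by $M$ and let $M\to\infty$. It suffices to show that their images are disjoint in the limit, where $2$ and $5$ have height $-1$ and the other vertices have height $0$. A common point at height $-t$ has $t<1$, since $p_2\neq p_5$. It therefore gives

$$tp_2+(1-t)p(x)=tp_5+(1-t)p(x'),\qquad x\in\sigma\cap\alpha,\quad x'\in\sigma'\cap\beta .$$

Since $p_5$ is due north of $p_2$, the point $p(x)$ is equal to or due north of $p(x')$. But by (S), the shadow of $\beta$ is the graph of a function of $X$, and the shadow of $\alpha\setminus\beta$ lies strictly south of this graph. Hence $x\in\beta$, and then $x=x'$. This contradicts the disjointness of $\sigma$ and $\sigma'$. So the subcomplex on $0,\dots,6$ is embedded.

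Finally, the plane through the lifted vertices $2,5,3$ is

$$z=z_3+(M+z_3)\frac{X-X_3}{X_3-X_2}.$$

For large $M$ it passes strictly above the lifted vertices $0,1,4,6$, which lie east of $3$. A simplex disjoint from $35$ therefore lies strictly below this plane, except possibly at the clear vertex $2$. Hence $35$ is high. This completes case (S). ∎

## 4. The edge equations are independent

Keep $e$ and $f$ fixed, and regard all sixteen points $w_i,p_i$ as independent variables. Define

$$F:\mathbb R^{32}\to\mathbb R^{24},\qquad F_{ij}(w,p)=|w_{ij}|^2-|p_{ij}|^2 .$$

**Proposition 5.** *At both configurations of §2, the differential of $F$ is surjective.*

*Proof.* Suppose $\sum\omega_{ij}\,dF_{ij}=0$, with one coefficient $\omega_{ij}=\omega_{ji}$ for each edge. Varying $w_i$ and $p_i$ separately gives $\sum_j\omega_{ij}w_{ij}=0$ and $\sum_j\omega_{ij}p_{ij}=0$. Put $d_{ij}=w_{ij}-p_{ij}$. At every vertex $i$ we then have

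$$(P_i)\quad\sum_j\omega_{ij}p_{ij}=0,\qquad\qquad (D_i)\quad\sum_j\omega_{ij}d_{ij}=0 .$$

On the nine fan edges, $d_{ij}=0$. On the five mirror edges, $d_{ij}$ is nonzero and parallel to the $X$-axis. The edge table gives the signs of the coordinates of eight more:

$$d_{03}=d_{13}:(+,-),\qquad d_{40}=d_{42}:(\ge0,+),\qquad d_{43}=d_{73}:(+,+),\qquad d_{46}=d_{56}:(-,+).\tag{1}$$

Now use the equations in the following order.

| equation | forces $\omega=0$ on |
|---|---|
| $D_0$ | 03, 04 |
| $D_1$ | 13, 16 |
| $Y$-component of $D_2$ | 24 |
| $Y$-component of $D_7$ | 37 |
| $D_4$ | 34, 46 |
| $P_3$ | 35, 36 |
| $D_5$ | 56, 57 |
| $P_6$ | 26, 67 |
| $D_2$ | 27 |

In each row, the listed edges give the only remaining terms, and their vectors are linearly independent. For the $D$ equations this follows from (1) and the description of the mirror edges. For the $P$ equations the two vectors are sides of a face, which is nondegenerate by Lemma 2.

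Only the fan remains. In the same way, $P_0,P_2,P_5,P_4,P_7$ remove in turn $\{01,02\}$, $\{12,25\}$, $\{15,45\}$, $\{14,47\}$ and $\{17\}$. Thus $\omega=0$. ∎

## 5. Proof of Theorem 1

Take either configuration $(w,p)$ of §2, with the heights $z$ of Proposition 3. By Lemma 2(a), $F(w,p)=0$. By Proposition 5 and the implicit function theorem, for small $t$ there are configurations $(w^t,p^t)$, tending to $(w,p)$ as $t\to0$, such that $F_{ij}(w^t,p^t)=t^2(z_j-z_i)^2$. That is,

$$|w^t_{ij}|^2=|p^t_{ij}|^2+t^2(z_j-z_i)^2\qquad\text{for every edge } ij.\tag{2}$$

Let $t>0$ be small. By Lemma 2(b), $w^t$ is an 8-vertex triangulation of the same flat torus $\mathbb R^2/\Lambda$. By openness, $(p^t,z)$ is an embedding of $K$. So is $q^t=(p^t,tz)$, which differs from it by an invertible linear map of $\mathbb R^3$.

By (2), each face has the same side lengths under $w^t$ and $q^t$. Therefore

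$$q^t\circ(w^t)^{-1}:\mathbb R^2/\Lambda\longrightarrow\mathbb R^3$$

is an embedding that is an affine isometry on each face. ∎

## 6. Two complements

Nothing in this section is needed for Theorem 1.

### The submersion theorem

We first prove the second theorem of [L] for our tori. A configuration $q\in(\mathbb R^3)^8$ with nondegenerate faces is *flat* if all its cone angles are $2\pi$.

**Theorem 6.** *Near each of the two tori $q^t$, for small $t>0$, the flat configurations form a smooth 17-dimensional manifold on which the marked modulus is a submersion.*

*Proof.* Let $e$ and $f$ vary as well, normalized so that $w_0=0$ and $e$ lies on the positive $X$-axis. Then $(w,e,f)$ has 17 parameters. Laying out the faces one after another in the plane recovers these parameters as smooth functions of the 24 squared edge lengths. These functions are defined for all nearby length vectors. Hence $(w,e,f)\mapsto(|w_{ij}|^2)$ locally parametrizes a 17-dimensional submanifold $\mathcal M\subset\mathbb R^{24}$. Locally $\mathcal M$ consists exactly of the flat length vectors, because for such a vector the layout is the development of a flat torus.

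Let $\ell(q)\in\mathbb R^{24}$ be the vector of squared edge lengths of $q$. Let $T_0\subset T\mathcal M$ consist of the variations that fix $e$ and $f$. Proposition 5 gives

$$\operatorname{im}d\ell+T_0=\mathbb R^{24}$$

at $q=(p,0)$. The same then holds at all nearby flat configurations, including $q^t$. So $\ell$ is transverse to $\mathcal M$, and $\ell^{-1}(\mathcal M)$ is a manifold of dimension 17.

Given $m\in T\mathcal M$, write $m=d\ell(\dot q)+m_0$ with $m_0\in T_0$. Then $\dot q$ is tangent to $\ell^{-1}(\mathcal M)$ and changes $(e,f)$ exactly as $m$ does. So the modulus, which is the complex ratio $f/e$, is a submersion. ∎

Submersions are open maps and embeddedness is an open condition. Hence all flat tori near the square and hexagonal ones are also realized with eight vertices.

### All flat tori

Sections 3–5 used only Lemma 2, condition (H) or (S), and the description of the vectors $d_{ij}$. We can check these by hand for every lattice.

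**Theorem 7** ([DLST]). *Every flat torus is realized by a paper torus with triangulation $K$.*

*Proof.* Use ordinary Euclidean coordinates. Up to similarity, $e=(1,0)$ and $f=(x,y)$ with $0\le x\le\frac12$, $y>0$ and $x^2+y^2\ge1$.

We rewrite the family of [DLST, §3.1], which has parameters $u,k,\lambda$. Put

$$b=1-x-2k,\qquad g=\tfrac12+u-x-k,\qquad n=(-b,y),\qquad N=|n|^2.$$

Let $[X,H]$ denote the point $P$ with $e\cdot P=X$ and $2n\cdot P=H$. Set

$$\begin{aligned}
p_0&=[0,0], & p_6&=[u-k,\ 0],\\
p_1&=[u,\ 4uk/\lambda], & p_7&=[u,\ N-2g/(1-\lambda)],\\
p_4&=[u-g,\ N], & p_5&=[u-\tfrac12,\ N],\\
p_2&=[u-\tfrac12,\ (1-2u)(1-2k)], & p_3&=[-k-b\lambda,\ \lambda N].
\end{aligned}$$

Let $w_3=p_3+2ke-\lambda n$, $w_6=p_6+2ke$, and $w_i=p_i$ otherwise. Up to scale, the examples of §2 have $(u,k,\lambda)=(\frac1{48},\frac13,\frac14)$ and $(\frac16,\frac18,\frac23)$.

*Lengths.* The fan and mirror edges behave as before. On the other ten edges,

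$$\begin{gathered}
d_{03}=d_{13}=2ke-\lambda n,\qquad d_{40}=d_{42}=(1-2k)e+n,\qquad d_{43}=d_{73}=e+(1-\lambda)n,\\
d_{46}=d_{56}=n,\qquad d_{53}=(1-\lambda)n,\qquad d_{63}=-\lambda n.
\end{gathered}$$

If $d_{ij}=Ae+Bn$ and $p_{ij}=[X,H]$, then

$$F_{ij}=A^2-2bAB+NB^2+2AX+BH.$$

Substitution gives zero in each case, so Lemma 2(a) holds identically. The signs (1) hold whenever $k,b>0$ and $0<\lambda<1$.

*Parameters for $x=0$.* Take $(u,k,\lambda)=(\frac1{48},\frac13,\frac14)$. The $X_i$ are those of the square example divided by 48. Also $N\ge\frac{10}9$, and

$$0<H_1=\tfrac19<H_7=N-\tfrac12,\qquad H_2=\tfrac{23}{72},\qquad \tfrac58H_2<H_3=\tfrac N4<\tfrac58N.$$

The last two inequalities put $p_3$ inside the triangle $p_2p_5p_6$.

*Parameters for $x>0$.* First take $(u,k,\lambda)=(\frac x2,\frac x4,\frac12)$. Then $b=2g=1-\frac32x$ and $N\ge2-3x+\frac54x^2$. Hence

$$0<H_1=x^2<H_7=N-2b,\qquad 0<H_2=(1-x)(1-\tfrac x2)<H_3=\tfrac N2,\qquad X_3=X_2 .$$

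So $p_3$ lies in the interior of the segment $p_2p_5$. Now decrease $\lambda$ slightly. This moves $p_3$ east, into the interiors of both triangles $p_2p_5p_6$ and $p_2p_5p_4$.

*Convexity.* In both cases the seven points other than $p_3$ lie on the boundary of the parallelogram $u-\frac12\le X\le u$, $0\le H\le N$, with no three on one side. Their counterclockwise order is $6,0,1,7,4,5,2$ if $x=0$, and $0,6,1,7,4,5,2$ if $x>0$. Thus (S) or (H) holds, respectively.

*Orientations.* This cyclic order and the location of $p_3$ determine the orientation of every face under $p$: a face containing $3$ is oriented as if $p_3$ were replaced by $p_2$. So these orientations agree with those of the corresponding example in §2.

For each face, the signed areas under $w$ and $p$ are rational functions of $x,y,u,k,\lambda$ with equal squares. Their ratio is therefore a constant $\pm1$. Hence $w$ preserves the orientation of every face, as it does in §2. Its degree depends only on the pattern of shifts, so it is one.

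This proves Lemma 2(b), and §§3–5 apply unchanged. ∎
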